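\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\hs}{\widehat\sigma}
\DeclareMathOperator{\gH}{H}
\DeclareMathOperator{\dv}{div}
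\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Coherent sheaves and polytopes of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Hochenegger and Witt compute the cohomology of an equivariant reflexive sheaf on a smooth projective toric variety from a constructible sheaf on a polytope, provided the corresponding twist is amply decorated. We extend their formula to all coherent sheaves on all normal projective varieties. On simplicial projective toric varieties we replace ample decoration by a necessary and sufficient condition, Frobenius ampleness.

We then turn to projectivity. A complete toric variety admits such formulas, compatible with dilation and with polytopes in the character space, if and only if it is projective. With polytopes of divisors instead, the formula holds on every toric variety.
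\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\kk$ of any characteristic, and let $X$ be a toric variety with fan $\Sigma$ and character lattice $M$. If $X$ is projective, a toric Cartier divisor is a difference of two nef ones, with polytopes $\nabla_+,\nabla_-\subseteq M_\R$. By \cite{ABKW,AP}, its cohomology in degree $0\in M$ is the reduced cohomology of $\nabla_-\setminus\nabla_+$, shifted by one.

Altmann, Hochenegger and Witt \cite{AHW} extended this picture to \emph{toric sheaves}, that is, to equivariant reflexive sheaves. Such a sheaf $\cE$ is encoded by a vector space $E$ and a \emph{Weil decoration}, which attaches a toric divisor $\cD(e)$ to each $0\neq e\in E$. Let $\Delta$ be the polytope of a nef divisor $D_\Delta$, and let $P^+(e)$ be the section polytope of $\cD(e)+D_\Delta$. On connected open sets $U\subseteq\Delta$ put
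\begin{equation}\label{eq:F0}
\cF_0(\cE)(U)=\{e\in E\mid U\subseteq P^+(e)\}.
\end{equation}
Their main result \cite[Theorem 6.1]{AHW} is the formula
\begin{equation}\label{eq:AHW}
\gH^\ell(X,\cE)_0\cong\gH^\ell\big(\Delta,\cF_0(\cE)\big).
\end{equation}
It is proved in characteristic $0$, for $X$ smooth and projective, and for $\cE(D_\Delta)$ \emph{amply decorated}, meaning that all $\cD(e)+D_\Delta$ are ample. The sequel \cite{AHW2} derives vanishing theorems on the same class of varieties. In this article we determine which of these assumptions are needed.

\subsection{Polytopes of divisors}
We regard a point $u\in\Delta$ as the effective $\R$-divisor $D_\Delta+\dv u$. From this angle, \eqref{eq:F0} needs neither a torus nor reflexivity. For any basepoint free polytope $\Delta$ of effective $\R$-divisors and any coherent sheaf $\cE$, we define a constructible sheaf $\cF(\cE)$ on $\Delta$ and a natural \emph{comparison map}
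\[
\gamma\colon\gH^\bullet\big(\Delta,\cF(\cE)\big)\longrightarrow\gH^\bullet(X,\cE).
\]
The stalk of $\cF(\cE)$ at a general point $x$ is $\Gamma(X,\cE(\lfloor x\rfloor))$. For toric sheaves, $\cF(\cE)$ is $M$-graded and its part of degree $0$ is \eqref{eq:F0}.

\begin{theorem}\label{thm:A}
Let $X$ be a normal projective variety, and let $\Delta$ be the convex hull of finitely many linearly equivalent, effective, ample Cartier divisors without a common point. For every coherent sheaf $\cE$ and all $t\gg0$, the comparison map is an isomorphism $\gH^\bullet(t\Delta,\cF(\cE))\cong\gH^\bullet(X,\cE)$.
\end{theorem}

In particular, \eqref{eq:AHW} holds on every projective toric variety once $\Delta$ is large, even if the $\cD(e)$ are not $\Q$-Cartier. The proof in Section~\ref{sec:coh} uses a cellular resolution in the sense of Bayer and Sturmfels \cite{BS}. Polytopes cut by integral hyperplanes and labelled by rounding were used before by Jow and Miller \cite{JM} and, closest to our setting, by Cranton Heller \cite{CH}; see also \cite{HHL}. For smooth projective toric varieties, Theorem~\ref{thm:A} is in line with the coherent-constructible correspondence \cite{FLTZ,FS}.

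\subsection{The optimal positivity condition}
The positivity hypothesis behind \eqref{eq:AHW} concerns only the twist $\cG=\cE(D_\Delta)$. Given $\cG$, the conclusion holds for every nef $\Delta$. We characterise the sheaves $\cG$ with this property.

Call $\cG$ \emph{Frobenius ample} if $\cG(-B)$ has no higher cohomology whenever $B$ is a toric Weil divisor that is $\Q$-linearly equivalent to some $\sum\beta_\rho D_\rho$ with $0\leq\beta_\rho\leq1$. Only finitely many classes $B$ occur.

\begin{theorem}\label{thm:B}
Let $X$ be a simplicial projective toric variety and $\cG$ a reflexive sheaf; if $X$ is smooth, $\cG$ may be any coherent sheaf. Then $\gamma$ is an isomorphism for $\cE=\cG(-D_\Delta)$ and every nef polytope $\Delta$ if and only if $\cG$ is Frobenius ample.
\end{theorem}

Amply decorated sheaves are Frobenius ample, and the gap between the two notions is unbounded. For instance, $(\Sym^d\cT_{\PP^2})(j)$ is Frobenius ample for $j\geq2-d$, but amply decorated only for $j\geq1$. Section~\ref{sec:Fample} also gives the exact range of the variant on the interior of $\Delta$ from \cite[Proposition 9.1]{AHW}, and a criterion for arbitrary singularities.

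\subsection{Projectivity}
A vector bundle on a complete toric variety can be pulled back to a projective one without changing its cohomology. One might therefore expect a formula like \eqref{eq:AHW} in the complete case, with polytopes that need not be compatible with $\Sigma$. We call such a formula a \emph{polyhedral model} if, like \eqref{eq:AHW}, it persists when the decoration and the polytopes are dilated; see Definition~\ref{def:model}. The expectation fails on every nonprojective variety.

\begin{theorem}\label{thm:C}
A complete toric variety is projective if and only if any finitely many toric sheaves on it have polyhedral models in $M_\R$ with a common polytope $\Delta$. It suffices to test sheaves of rank two. If the variety is simplicial and not projective, then some toric sheaf of rank two has no polyhedral model at all.
\end{theorem}

The obstruction disappears if $\Delta$ is allowed to leave its linear equivalence class. Write $\hs=\sum_{\rho\notin\sigma(1)}D_\rho$, and let $\Delta_\Sigma$ be the convex hull of the divisors $\hs$ for the maximal cones $\sigma$.

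\begin{theorem}\label{thm:D}
Let $X$ be any toric variety, $\cE$ an equivariant coherent sheaf and $m\in M$. Then $\gH^\bullet(t\Delta_\Sigma,\cF(\cE))_m\cong\gH^\bullet(X,\cE)_m$ for all $t\gg0$.
\end{theorem}

These two theorems are proved in Sections~\ref{sec:models} and~\ref{sec:fans}.

\section{Toric sheaves}

\subsection{Divisors}
Let $X$ be a normal variety with finitely many distinguished prime divisors $D_\rho$, $\rho\in R$. We identify $\Z^R\subseteq V:=\R^R$ with the divisors supported on them. Inequalities, maxima and rounding are taken coefficientwise. We put $D_I=\sum_{\rho\in I}D_\rho$ and $\one=D_R$.

For a coherent sheaf $\cE$ and $a\in\Z^R$, let $\cE(a)$ be $\cE\otimes\cO_X(a)$; if $\cE$ is reflexive, we pass to the double dual. For $a\leq b$ there are compatible maps $\cE(a)\to\cE(b)$, which are isomorphisms away from the support of $b-a$. A sheaf is \emph{acyclic} if it has no higher cohomology.

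If $X$ is toric, we take $R=\Sigma(1)$, identify rays with their primitive generators in $N=M^\vee$, and put $\dv u=\sum\langle u,\rho\rangle D_\rho$. Suppose that $X$ is complete. A \emph{nef} (or \emph{ample}) \emph{polytope} is the section polytope
\[
\Delta=\{u\in M_\R\mid D_\Delta+\dv u\geq0\}
\]
of a nef (or ample) $\Q$-Cartier divisor $D_\Delta\in\Z^R$. For smooth $X$ these are the lattice polytopes used in \cite{AHW}. We embed $\Delta$ into $V$ by $u\mapsto D_\Delta+\dv u$.

\subsection{Weil decorations}
A Weil decoration on a finite-dimensional vector space $E$ is a map $\cD\colon\PP(E)\to\Z^R$ with $\cD(e+e')\geq\min(\cD(e),\cD(e'))$, where $\cD(0):=\infty$. Its image $L$ is finite and closed under minima \cite[Proposition 3.2]{AHW}; the proof only needs an infinite field. Weil decorations reformulate Klyachko's filtrations. They correspond to toric sheaves via
\begin{equation}\label{eq:sec}
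\Gamma(U_\sigma,\cE(a))_m=\{e\in E\mid(\cD(e)+a+\dv m)_\rho\geq0\text{ for all }\rho\in\sigma(1)\}.
\end{equation}
For $k\geq1$, the \emph{dilate} $\cE^{[k]}$ is the toric sheaf with decoration $k\cD$. It is the reflexive pullback of $\cE$ under the $k$-th toric Frobenius. Comparing \v Cech complexes by means of \eqref{eq:sec} gives
\begin{equation}\label{eq:dil}
\gH^q\big(X,\cE^{[k]}(a)\big)_m=\gH^q\big(X,\cE(\lfloor(a+\dv m)/k\rfloor)\big)_0.
\end{equation}

The resolution of \cite[Corollary 6.10]{AHW} exists on every toric variety. We recall the argument. Put $E_C=\{e\mid\cD(e)\geq C\}$.

\begin{lemma}\label{lem:res}
The complex with terms $\bigoplus_{C_0>\dots>C_p}E_{C_0}\otimes\cO_X(C_p+a)$, where $C_i\in L$, and with the simplicial differential, is a left resolution of $\cE(a)$. It remains exact after taking global sections.
\end{lemma}

\begin{proof}
Take sections of degree $m$ over $U_\sigma$ or over $X$. Let $L'$ consist of the $C\in L$ for which $C+a+\dv m$ is effective there. Exactly the chains in $L'$ contribute. If $L'$ is empty, all terms vanish. Otherwise $L'$ has a least element $C'$, and appending $C'$ to chains contracts the complex onto $E_{C'}$. By \eqref{eq:sec}, this is the corresponding space of sections of $\cE(a)$.
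\end{proof}

\section{The cohomology of coherent sheaves}\label{sec:coh}

In this section $X$ is any normal variety and $\cE$ is any coherent sheaf.

\subsection{The constructible sheaf}
For $x\in V_{\geq0}$ we define the \emph{label}
\[
a(x):=\max(\lceil x\rceil-\one,\,0)\in\N^R.
\]
For an integer $b\geq0$ we have
\begin{equation}\label{eq:sub}
a(x)_\rho\leq b\iff x_\rho\leq b+1.
\end{equation}

Let $\Omega\subseteq V_{\geq0}$ be a finite polytopal complex or the relative interior of a polytope. Its faces and the hyperplanes $x_\rho\in\Z$ cut it into relatively open cells, which we order by $c\leq c'$ if $c\subseteq\overline{c'}$. The label is constant on cells and order preserving. Hence $c\mapsto\gH^q(X,\cE(a(c)))$ is a functor on the poset of cells. It defines a sheaf $\cF^q(\cE)$ on $\Omega$ that is constant on cells. We put $\cF(\cE):=\cF^0(\cE)$, so that
\[
\cF(\cE)_x=\Gamma\big(X,\cE(a(x))\big).
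\]

A polytope $\Delta\subseteq V_{\geq0}$ is \emph{basepoint free} if every point of $X$ lies outside the support of some $x\in\Delta$. Nef polytopes are basepoint free, since the vertex belonging to a maximal cone $\sigma$ has coefficient $0$ at all $\rho\in\sigma(1)$.

Each coordinate has minimum $0$ on a basepoint free polytope $\Delta$. By convexity, $a(x)$ is therefore the minimum of $\lfloor y\rfloor$ over the points $y\in\Delta$ near $x$. For a toric sheaf and a nef polytope, the part of degree $m$ of $\cF(\cE)_x$ is thus
\[
\{e\in E\mid\cD(e)+y+\dv m\geq0\text{ for all $y\in\Delta$ near }x\}.
\]
For $m=0$ this is the stalk of \eqref{eq:F0}. For general $m$ we obtain the sheaf given by the same rule on $\Delta+m$, as in \cite[Remark 6.2]{AHW}.

\subsection{The comparison map}
We use two standard facts. First, the cohomology of the sheaf defined by a functor $\Phi$ on the cells is the derived limit of $\Phi$, because open stars are acyclic; cf.\ \cite[Proposition 8.1.4]{KS}. It is thus computed by the complex $\bigoplus_{c_0<\dots<c_p}\Phi(c_p)$. Second, the union of any set of cells deformation retracts onto its order complex. To see this, subdivide barycentrically and move the coordinates belonging to the other cells linearly to zero.

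Accordingly, we define a complex of coherent sheaves on $X$ by
\[
\cC^p(\Omega,\cE):=\bigoplus_{c_0<\dots<c_p}\cE\big(a(c_p)\big).
\]
Since labels are effective, there is a diagonal map $\cE\to\cC^0(\Omega,\cE)$. We call $\Omega$ \emph{admissible} if, for all $z\in X$ and $b\in\N^R$, the set
\[
\Omega(z,b):=\{x\in\Omega\mid x_\rho\leq b_\rho+1\text{ whenever }z\in D_\rho\}
\]
is nonempty and contractible. A basepoint free polytope $\Delta$ and its relative interior $\Delta^\circ$ are admissible. Indeed, $\Omega(z,b)$ is then convex, and it contains all points of $\Omega$ near a divisor of $\Delta$ that avoids $z$.

\begin{proposition}\label{prop:res}
If $\Omega$ is admissible, then $\cC^\bullet(\Omega,\cE)$ is a resolution of $\cE$.
\end{proposition}

\begin{proof}
Fix $z\in X$, and put $I=\{\rho\mid z\in D_\rho\}$ and $S=\kk[y_\rho\mid\rho\in I]$. The stalk $\cE(a)_z$ depends only on the restriction $a_I$, and $G=\bigoplus_{b\in\N^I}\cE(b)_z$ is a graded $S$-module. The stalk of $\cE\to\cC^\bullet$ at $z$ is obtained by applying $\operatorname{Hom}_S(-,G)_0$ to the complex of free graded modules
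\[
P_\bullet\to S,\qquad P_p=\bigoplus_{c_0<\dots<c_p}S\big(-a(c_p)_I\big).
\]
By \eqref{eq:sub}, its part of degree $b\in\N^I$ is the augmented chain complex of the order complex of the cells in $\Omega(z,b)$. This is exact by admissibility. A bounded exact complex of free graded modules splits, so it stays exact under $\operatorname{Hom}_S(-,G)_0$.
\end{proof}

The \emph{comparison map} $\gamma$ is the map on cohomology induced by
\[
\Gamma(X,\cC^\bullet)\longrightarrow\mathrm R\Gamma(X,\cC^\bullet)\cong\mathrm R\Gamma(X,\cE).
\]
The hypercohomology spectral sequence gives the following.

\begin{corollary}\label{cor:ss}
For admissible $\Omega$ there is a spectral sequence
\[
E_2^{p,q}=\gH^p\big(\Omega,\cF^q(\cE)\big)\Longrightarrow\gH^{p+q}(X,\cE)
\]
with edge map $\gamma$. In particular, $\gamma$ is an isomorphism if $\cE(a(x))$ is acyclic for all $x\in\Omega$. For equivariant sheaves on toric varieties, this holds in each degree $m\in M$ separately.
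\end{corollary}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $A_1,\dots,A_s$ be the given divisors, and let $R$ index their components. Write $x\in t\Delta$ as $\sum t_iA_i$ with $t_i\geq0$ and $\sum t_i=t$. Then $x'=\sum\lfloor t_i\rfloor A_i$ is linearly equivalent to $jA_1$ with $j>t-s$. The divisor $a(x)-x'$ lies in a finite set that depends neither on $x$ nor on $t$. By Serre vanishing, the sheaves
\[
\cE(a(x))\cong\cE(a(x)-x')\otimes\cO_X(jA_1)
\]
are all acyclic once $t$ is large. Now apply Corollary~\ref{cor:ss}.\qed

\section{Frobenius ample sheaves}\label{sec:Fample}

In this section $X$ is a complete toric variety. We put
\[
Z:=\{B\in\Z^R\mid B+\dv u\in[0,1]^R\text{ for some }u\in M_\R\},
\]
and define $Z^\circ\subseteq Z$ in the same way with $(0,1]^R$. In both cases $u$ can be chosen rational. The classes in $Z$ lie in the closure of the zonotope that underlies the Bondal--Thomsen collection, cf.\ \cite{HHL}. By definition, $\cG$ is Frobenius ample if $\cG(-B)$ is acyclic for all $B\in Z$.

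\subsection{The criterion}
The next result contains Theorem~\ref{thm:B}. Translating $\Delta$ shifts the $M$-grading, so for equivariant $\cG$ it makes no difference whether its conditions on $\gamma$ are imposed in all degrees or only in degree $0$.

\begin{theorem}\label{thm:crit}
Let $\cG$ be reflexive, or let $X$ be smooth and $\cG$ coherent. For a nef polytope $\Delta$ put $\cE=\cG(-D_\Delta)$.
\begin{enumerate}
\item[(i)] If $\cG(-B)$ is acyclic for all $B\in Z$, then $\gamma\colon\gH^\bullet(\Delta,\cF(\cE))\to\gH^\bullet(X,\cE)$ is an isomorphism for every nef $\Delta$.
\item[(ii)] If $\cG(-B)$ is acyclic for all $B\in Z^\circ$, then $\gamma\colon\gH^\bullet(\Delta^\circ,\cF(\cE))\to\gH^\bullet(X,\cE)$ is an isomorphism for every full-dimensional nef $\Delta$.
\item[(iii)] If $X$ is simplicial and projective, the converses of {\rm(i)} and {\rm(ii)} hold. It suffices to test ample $\Delta$.
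\end{enumerate}
\end{theorem}

\begin{proof}
Let $x=D_\Delta+\dv u\in\Delta$ and $B=D_\Delta-a(x)$. Then $\cE(a(x))=\cG(-B)$, and $B+\dv u=x-a(x)$ lies in $[0,1]^R$. If $\Delta$ is full-dimensional and $x\in\Delta^\circ$, all $x_\rho$ are positive, so $x-a(x)\in(0,1]^R$. Thus Corollary~\ref{cor:ss} gives (i) and (ii).

\medskip

For the converse of (i), let $B\in Z$, say $\beta=B+\dv u\in[0,1]^R$. We shall resolve $\cG(-B)$ using polytopes that all contain $u$, and then evaluate at $u$.

As $B$ is $\Q$-Cartier, there is an ample Cartier divisor $A$ such that $B+A$ is ample. The vertices of the polytope of $A$ give effective toric divisors $A_1,\dots,A_s\sim A$ without a common point. For $\varnothing\neq J\subseteq\{1,\dots,s\}$, the divisor $B_J=B+\sum_{j\in J}A_j$ is ample. Let $\Delta_J\subseteq M_\R$ be its polytope. The Koszul complex
\begin{equation}\label{eq:koszul}
\dots\to\bigoplus_{|J|=2}\cG(-B_J)\to\bigoplus_{|J|=1}\cG(-B_J)\to\cG(-B)\to0
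\end{equation}
is exact, because away from $A_j$ it is the cone of an isomorphism.

All $\Delta_J$ are unions of cells of one arrangement in $M_\R$, namely that of the hyperplanes $\langle\cdot,\rho\rangle\in\Z$. In $\cC_J:=\cC^\bullet(\Delta_J,\cG(-B_J))$, the sheaf attached to a cell $c\ni v$ is $\cG(b_J(c))$, where
\[
b_J(c)=\max\big(\lceil\dv v\rceil-\one,\,-B_J\big).
\]
For $J\subseteq J'$ we have $\Delta_J\subseteq\Delta_{J'}$ and $b_{J'}\leq b_J$. Restriction of cochains therefore gives compatible maps $\cC_{J'}\to\cC_J$ that extend $\cG(-B_{J'})\to\cG(-B_J)$. Let $\cK$ be the total complex of
\[
\dots\to\bigoplus_{|J|=2}\cC_J\to\bigoplus_{|J|=1}\cC_J,
\]
with $\cC_J^p$ placed in degree $p+1-|J|$.

Since $B_J+\dv u\geq\beta\geq0$, the cell $c$ containing $u$ lies in every $\Delta_J$. Since $\lceil\dv u\rceil-\one=\lceil\beta\rceil-\one-B\leq-B$, we also have $b_J(c)\leq-B$. Projecting $\cC_J^0$ to the summand of $c$ thus defines maps of complexes
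\[
\cC_J\to\cG(b_J(c))\to\cG(-B),
\]
with the last two terms in degree $0$. These maps commute with restriction. Their sum over $|J|=1$ is therefore a map of complexes $\varepsilon\colon\cK\to\cG(-B)$. By Proposition~\ref{prop:res}, the resolution of $\cG(-B)$ in \eqref{eq:koszul} maps quasi-isomorphically to $\cK$. The composite with $\varepsilon$ is its augmentation. Hence $\varepsilon$ is a quasi-isomorphism.

By assumption, $\Gamma(X,\cC_J)\to\mathrm R\Gamma(X,\cC_J)$ is a quasi-isomorphism for every $J$. Filtering by $|J|$ shows the same for $\cK$. In the commutative square
\[
\begin{array}{ccc}
\Gamma(X,\cK)&\longrightarrow&\mathrm R\Gamma(X,\cK)\\
\downarrow&&\downarrow\\
\Gamma(X,\cG(-B))&\longrightarrow&\mathrm R\Gamma(X,\cG(-B))
\end{array}
\]
the top and right arrows are thus quasi-isomorphisms. The lower left corner is concentrated in degree $0$, so $\cG(-B)$ is acyclic.

If $B\in Z^\circ$, we may take all $\beta_\rho>0$. Then $u$ lies in every $\Delta_J^\circ$, and the same argument with the interiors proves the converse of (ii).
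\end{proof}

\subsection{Dilates and examples}
The following lemma explains the terminology: condition (ii) is the toric analogue of Arapura's notion \cite{Ar}. In rank one, the underlying argument is due to Musta\c t\u a \cite{Mu}.

\begin{lemma}\label{lem:equiv}
For a toric sheaf $\cG$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cG$ is Frobenius ample;
\item[(ii)] for every $a\in\Z^R$, the sheaf $\cG^{[k]}(a)$ is acyclic for $k\gg0$;
\item[(iii)] $\cG^{[k]}(-D_I)$ is acyclic for all $k\geq1$ and $I\subseteq R$.
\end{enumerate}
In particular, dilates of Frobenius ample toric sheaves are Frobenius ample.
\end{lemma}

\begin{proof}
We use \eqref{eq:dil} throughout.

(i) $\Rightarrow$ (ii). For $B=-\lfloor(a+\dv m)/k\rfloor$ we have $B+\dv(m/k)\in[0,1]^R-a/k$. In $V/\dv M_\R$, the image of $\Z^R$ is a lattice and the image of $[0,1]^R$ is compact. Hence $B\in Z$ for all $m$ once $k$ is large.

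(ii) $\Rightarrow$ (iii). The divisor $\lfloor(l\dv m-D_I)/(kl)\rfloor$ does not depend on $l\geq1$. Take $l$ large.

(iii) $\Rightarrow$ (i). As $Z$ is stable under adding $\dv M$, it suffices to treat degree $0$. Let $\beta=B+\dv(m/k)\in[0,1]^R$ and $I=\{\rho\mid\beta_\rho=1\}$. Then $-B=\lfloor(\dv m-D_I)/k\rfloor$.
\end{proof}

\begin{corollary}\label{cor:dec}
Let $\cG$ be a toric sheaf decorated by $\Q$-Cartier divisors. If these are ample, then $\cG$ is Frobenius ample. If they are nef and big, then $\cG(-B)$ is acyclic for all $B\in Z^\circ$.
\end{corollary}

\begin{proof}
A sheaf with a finite left resolution by acyclic sheaves is acyclic, so Lemma~\ref{lem:res} reduces us to rank one. If $C$ is ample, then $\cO_X(kC+a)$ is acyclic for $k\gg0$ by Serre vanishing, and Lemma~\ref{lem:equiv} applies. Now let $C$ be nef and big, and let $B+\dv u\in(0,1]^R$ with $u$ rational. Then $C-B=K_X+\lceil C+\dv u\rceil$. By toric Kawamata--Viehweg vanishing \cite[Theorem 9.3.10]{CLS}, the sheaf $\cO_X(K_X+\lceil C'\rceil)$ is acyclic for every nef and big $\Q$-Cartier $\Q$-divisor $C'$.
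\end{proof}

Thus Theorem~\ref{thm:crit} recovers \eqref{eq:AHW}. It also shows that the variant on $\Delta^\circ$, proved in \cite[Proposition 9.1]{AHW} for ample decorations, holds for nef and big ones.

\begin{example}
On $\PP^n$ with $n\geq2$, the set $Z$ consists of the toric divisors of degree $0,\dots,n+1$. Let $\cG=(\Sym^d\cT_{\PP^n})(j)$ with $d\geq1$. With $W=\kk^{n+1}$, the Euler sequence gives
\[
0\to\Sym^{d-1}W\otimes\cO(d+j-1)\to\Sym^dW\otimes\cO(d+j)\to\cG\to0.
\]
Since $\cO(i)$ is acyclic for $i\geq-n$, the sheaf $\cG$ is Frobenius ample for $j\geq2-d$. On the other hand, a general vector of $\Sym^d(N\otimes\kk)$ is divisible by no $\rho$, so its divisor has degree $j$. Hence $\cG$ is amply decorated only for $j\geq1$.

For $\cE=(\Sym^d\cT_{\PP^n})(-d-2)$, formula \eqref{eq:AHW} therefore holds on the simplex of edge length $4$, for every $d$. Ample decoration requires edge length $d+3$.
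\end{example}

\subsection{Arbitrary singularities}
The hypothesis of ample decoration is stable under dilation. If we ask the same of the conclusion, we obtain an exact criterion on every projective toric variety, and one that does not refer to the map $\gamma$.

\begin{proposition}\label{prop:sing}
For a toric sheaf $\cG$ on a projective toric variety, the following are equivalent:
\begin{enumerate}
\item[(i)] for all $k\geq1$, all $\ell$ and all ample lattice polytopes $\Delta$, the two sides of \eqref{eq:AHW} for $\cE=\cG^{[k]}(-D_\Delta)$ have the same dimension;
\item[(ii)] $\cG^{[k]}(-\hs)$ is acyclic for all $k\geq1$ and $\sigma\in\Sigma$.
\end{enumerate}
If $X$ is simplicial, they hold if and only if $\cG$ is Frobenius ample.
\end{proposition}

\begin{proof}
(ii) $\Rightarrow$ (i). Every cell of $\Delta$ contains a rational point $x=D_\Delta+\dv(m/l)$. As $\Delta$ is ample, $\{\rho\mid x_\rho=0\}=\sigma(1)$ for a cone $\sigma$. Then $a(x)-D_\Delta=\lfloor(\dv m-\hs)/l\rfloor$. By \eqref{eq:dil},
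\[
\gH^q(X,\cE(a(x)))_0=\gH^q(X,\cG^{[kl]}(-\hs))_m=0\quad\text{for }q>0,
\]
and Corollary~\ref{cor:ss} applies.

(i) $\Rightarrow$ (ii). Condition (i) is stable under dilating $\cG$ and twisting it by characters. So it suffices to show that $\cG(-\hs)$ is acyclic in degree $0$. Choose an ample lattice polytope $\Delta$ that contains $0$ in the relative interior of the face dual to $\sigma$. Then $D_\Delta$ is effective with support $\hs$. Put $\cE=\cG^{[l]}(-D_\Delta)$ with $l$ large. By \eqref{eq:dil}, $\gH^q(X,\cE)_0=\gH^q(X,\cG(-\hs))_0$.

The stalk of $\cF_0(\cE)$ at $x=D_\Delta+\dv v$ is defined by the inequalities $l\cD(e)+a(x)\geq D_\Delta$, where $\cD$ decorates $\cG$. If $\cD(e)_\rho\neq0$, the $\rho$-th inequality does not depend on $v$, because $l$ is large. If $\cD(e)_\rho=0$, it is vacuous for $\rho\in\sigma(1)$ and means $\langle v,\rho\rangle>0$ otherwise. So $\cF_0(\cE)$ is constant on every half-open segment $(0,v]$.

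Pull this sheaf back along the proper map $\Delta\times[0,1]\to\Delta$, $(v,\lambda)\mapsto\lambda v$. The fibres are contractible, so the cohomology does not change. By proper base change along the projection to $\Delta$, it equals the cohomology of the restriction to $\Delta\times\{0\}$. That restriction is constant, so there is no higher cohomology, and (i) gives the claim.

Finally, Frobenius ampleness implies (ii) by Lemma~\ref{lem:equiv}. Conversely, assume (ii) and let $X$ be simplicial. We show by induction on $|J|$ that $\cH_J=\cG^{[k]}(D_J-\one)$ is acyclic for all $J\subseteq R$. For $J=\sigma(1)$ this is (ii). Otherwise the $D_\rho$, $\rho\in J$, have no common point. The Koszul complex formed by the $\cH_{J'}$, $J'\subseteq J$, is then exact, and it resolves $\cH_J$ from the left by acyclic sheaves. Lemma~\ref{lem:equiv} concludes the proof.
\end{proof}

\section{Polyhedral models and projectivity}\label{sec:models}

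Let $X$ be a complete toric variety of dimension $n$. In the following definition, no relation between the polytopes and $\Sigma$ or $\cD$ is imposed.

\begin{definition}\label{def:model}
A \emph{polyhedral model} of a toric sheaf $\cE$ consists of an $n$-dimensional rational polytope $\Delta\subseteq M_\R$, the \emph{denominator}, and a map $P$ from $\PP(E)$ to a finite set of rational, possibly empty polytopes in $M_\R$. We require $P(e+e')\supseteq P(e)\cap P(e')$, where $P(0):=M_\R$, and
\[
\gH^\ell(X,\cE^{[k]})_m\cong\gH^\ell(\Delta^\circ+m/k,\,\cF_P)
\]
for all $\ell$, $k\geq1$ and $m\in M$. Here $\cF_P$ is the subsheaf of the constant sheaf $\underline E$ on $M_\R$ with stalks $\{e\mid u\in\inte P(e)\}$.
\end{definition}

Suppose that $X$ is projective. Given finitely many toric sheaves $\cE$, Serre vanishing provides an ample lattice polytope $\Delta$ for which all $\cE(D_\Delta)$ are Frobenius ample. Their dilates $\cE^{[k]}(D_{k\Delta})$ are Frobenius ample too. By Theorem~\ref{thm:crit}(ii), the polytopes $P^+(e)$ form models with denominator $\Delta$. This is one direction of Theorem~\ref{thm:C}.

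For the other direction we may assume $n\geq3$, since complete toric varieties of smaller dimension are projective. Only Euler characteristics will be used.

\subsection{Convex chains}
For a nonempty polytope $Q$, let $\psi_Q(w)=-\min\langle Q,w\rangle$ be its support function, which is convex on $N_\R$. We need the following facts from \cite{KP}. The indicator functions $[Q]$ of rational polytopes generate a ring under convolution with respect to the compactly supported Euler characteristic $\chi_c$, and $[Q]*[Q']=[Q+Q']$. If $\dim\Delta=n$, then $[\Delta]^{-1}=(-1)^n[-\Delta^\circ]$. For each $w\in N_\R$, the rule $[Q]\mapsto z^{\psi_Q(w)}$ extends to a ring homomorphism $\zeta_w$ to the group ring $\Z[z^\R]$. Elements of our ring are determined by their values on $M_\Q$.

If $Q$ and $\Delta$ have dimension $n$, Verdier duality gives
\begin{equation}\label{eq:euler}
\chi(\Delta^\circ+u,\kk_{Q^\circ})=(-1)^n\chi_c\big(Q\cap(\Delta^\circ+u)\big)=\big([Q]*[\Delta]^{-1}\big)(u),
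\end{equation}
where $\kk_{Q^\circ}$ is the constant sheaf extended by zero. For a toric sheaf we put $\chi_\cE(m/k):=\chi(X,\cE^{[k]})_m$. By \eqref{eq:dil}, this is a well-defined function on $M_\Q$. For the link between convex chains and Euler characteristics of toric vector bundles, see \cite{CHK}.

For $D=\sum d_\rho D_\rho\in\Z^R$ and $w\in\sigma\in\Sigma$, put
\[
\psi_D(w):=\min\Big\{\sum_{\rho\in\sigma(1)}v_\rho d_\rho\ \Big|\ v_\rho\geq0,\ \sum_{\rho\in\sigma(1)}v_\rho\rho=w\Big\}.
\]
This does not depend on $\sigma$. The function $\psi_D$ is rational and piecewise linear, it is convex on each cone, and $\psi_D(\rho)=d_\rho$. For fixed $w$, it is continuous and positively homogeneous in $D$.

\begin{lemma}\label{lem:rk1}
The sheaf $\cO_X(D)$ has a model $(\Delta,P)$ with $\dim P=n$ and $\psi_P-\psi_\Delta=\psi_D$. Consequently, $\zeta_w(\chi_{\cO_X(D)})=z^{\psi_D(w)}$.
\end{lemma}

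\begin{proof}
Let $W=\{w\mid k\psi_D(w)+\langle m,w\rangle<0\}$. For each cone $\sigma$, the set $W\cap\sigma$ is convex, and it is empty exactly if $\Gamma(U_\sigma,\cO_X(kD))_m\neq0$. So this space of sections equals $\gH^\bullet(\sigma,W\cap\sigma)$. As in \cite[Section 3.5]{Fu}, the covering by maximal cones yields
\[
\gH^\ell(X,\cO_X(kD))_m=\gH^\ell(N_\R,W).
\]
The right-hand side depends only on $k\psi_D+m$, up to a positive factor. Choose a smooth projective fan on whose cones $\psi_D$ is linear. Write $l\psi_D=\psi_Q-\psi_{Q'}$ with $l\geq1$ and ample lattice polytopes $Q,Q'$ for this fan. By Corollary~\ref{cor:dec} and Theorem~\ref{thm:crit}(ii), $(Q',Q)$ is a model of the line bundle $\cO(D_Q-D_{Q'})$. Hence $(Q'/l,Q/l)$ is a model of $\cO_X(D)$. The last claim follows from \eqref{eq:euler}.
\end{proof}

\subsection{Test sheaves}
Call $D$ \emph{generic} if $\sum\lambda_\rho d_\rho\neq0$ for every linear relation $\sum\lambda_\rho\rho=0$ of minimal nonempty support. The domains of linearity of $\psi_D$ inside the cones of $\Sigma$ then form a simplicial fan $\Sigma_D$ with the same rays as $\Sigma$. It depends only on the signs of these sums, and $\psi_D$ is nonlinear across each of its walls.

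Let $D$ be generic and $b\in\Z_{>0}^R$. Take an integer $c>0$ so large that all $cD+b_\rho D_\rho$ give the same signs as $D$. Then
\[
\psi_{cD+b_\rho D_\rho}=c\psi_D+\varphi_\rho,
\]
where $\varphi_\rho$ is linear on the cones of $\Sigma_D$, equals $b_\rho$ at $\rho$, and vanishes on the other rays.

Choose distinct lines $L_\rho\subseteq E=\kk^2$. Let $\cE_{cD,b}$ be the toric sheaf decorated by $cD+b_\rho D_\rho$ on $L_\rho$ and by $cD$ on all other lines. There is an exact sequence
\[
0\to\cO_X(cD)^{|R|-2}\to\bigoplus_\rho L_\rho\otimes\cO_X(cD+b_\rho D_\rho)\to\cE_{cD,b}\to0.
\]
Indeed, consider sections of degree $m$ over $U_\sigma$. If $cD+\dv m$ is effective there, we get $0\to\kk^{|R|-2}\to\bigoplus L_\rho\to E\to0$. If not, at most one $L_\rho$ survives, and it maps isomorphically. The same applies to the dilates, so Lemma~\ref{lem:rk1} gives
\begin{equation}\label{eq:test}
\zeta_w(\chi_{\cE_{cD,b}})=z^{c\psi_D(w)}\Big(2+\sum_\rho\big(z^{\varphi_\rho(w)}-1\big)\Big).
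\end{equation}

\begin{lemma}\label{lem:test}
Suppose that $\cE_{cD,b}$ has a model with denominator $\Delta$, and put $g=\psi_\Delta+c\psi_D$.
\begin{enumerate}
\item[(i)] The function $g$ is the support function of an $n$-dimensional polytope $P_0$ whose inner facet normals are rays of $\Sigma$.
\item[(ii)] If $b=D$, then $g+\epsilon\psi_D$ is convex for some $\epsilon>0$.
\item[(iii)] If $g+\epsilon\psi_D$ is convex for some $\epsilon>0$, then $\Sigma_D$ is the normal fan of $P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a line $L\subseteq E$ put $U_L=\inte P(L)$, and let $U_0=\bigcap_LU_L$. Two distinct lines span $E$, so $U_L\cap U_{L'}=U_0$ for $L\neq L'$. Hence only finitely many lines have $U_L\neq U_0$. Let $P_1,\dots,P_s$ be the closures of these $U_L$, and let $P_0$ be the closure of $U_0$. The sheaf $\cF_P$ contains $E\otimes\kk_{U_0}$, and the quotient is the sum of the sheaves $\kk_{U_L}/\kk_{U_0}$. By \eqref{eq:euler},
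\[
\chi_{\cE_{cD,b}}*[\Delta]=2[P_0]+\sum_{i=1}^s\big([P_i]-[P_0]\big).
\]

Apply $\zeta_w$ with $w$ interior to a maximal cone of $\Sigma_D$. Exactly $n$ of the numbers $\varphi_\rho(w)$ are positive. By \eqref{eq:test}, the coefficient of $z^{g(w)}$ on the left is $2-n<0$. On the right, only $P_0$ can contribute a negative coefficient. Hence $P_0\neq\varnothing$ and $\psi_{P_0}(w)=g(w)$. By continuity, $\psi_{P_0}=g$. For every $w\in N_\R$ we now obtain
\begin{equation}\label{eq:multi}
\sum_\rho\big(z^{\varphi_\rho(w)}-1\big)=\sum_{i=1}^s\big(z^{\psi_{P_i}(w)-g(w)}-1\big).
\end{equation}

Let $w$ be the inner normal of a facet $F$ of $P_0$. If $\psi_{P_i}(w)>g(w)$, then $P_i$ contains $P_0$ and a point beyond the hyperplane of $F$. Its interior therefore contains the relative interior of $F$. Two of the interiors $P_i^\circ$ meet only in $U_0$, so this happens for at most one $i$. By \eqref{eq:multi}, at most one $\varphi_\rho(w)$ is positive. Thus $w$ lies on a ray of $\Sigma$, which proves (i).

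Summing the exponents in \eqref{eq:multi} gives $\sum_i\psi_{P_i}=sg+\sum_\rho\varphi_\rho$, and $s\geq n$. If $b=D$, then $\sum_\rho\varphi_\rho=\psi_D$, so (ii) holds with $\epsilon=1/s$.

For (iii), let $\tau$ be a maximal cone of the normal fan of $P_0$. On $\tau$ the function $g$ is linear, while $g+\epsilon\psi_D$ and $g-c\psi_D=\psi_\Delta$ are convex. So $\psi_D$ is linear on $\tau$. The interior of $\tau$ therefore meets no wall of $\Sigma_D$, and $\tau$ lies in a maximal cone $\tau'$ of $\Sigma_D$. By (i), $\tau$ is spanned by at least $n$ rays of $\Sigma$, whereas $\tau'$ contains exactly $n$ of them. Hence $\tau=\tau'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
First let $X$ be simplicial. Choose a generic $D$ with positive coefficients. If $\cE_{cD,D}$ has a model, then $\Sigma=\Sigma_D$ is the normal fan of $P_0$ by Lemma~\ref{lem:test}, so $X$ is projective.

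In general we choose a finite set of generic divisors as follows.
\begin{enumerate}
\item[(a)] For each maximal cone $\sigma$ and each basis $J\subseteq\sigma(1)$ of $N_\R$, take a generic $D$ whose direction is close to that of $D_{R\setminus J}$. The linear form that agrees with $D$ on $J$ is then smaller than $D$ on the other rays, so $J$ spans a cone of $\Sigma_D$.
\item[(b)] For each wall $\sigma\cap\sigma'$ of $\Sigma$, fix $w$ in its relative interior, a ray $\rho\in\sigma(1)\setminus\sigma'(1)$, and $\delta>0$ with $w-\delta\rho\in\sigma'$. Put
\[
\partial\psi:=\psi(w+\delta\rho)+\psi(w-\delta\rho)-2\psi(w).
\]
The function $\psi_{-D_\rho}$ vanishes on $\sigma'$, and $\partial\psi_{-D_\rho}\leq-\delta$. Take a generic $D$ whose direction is so close to that of $-D_\rho$ that $\partial\psi_D<0$.
\end{enumerate}
Take $c$ large, and suppose that the sheaves $\cE_{cD,\one}$ and $\cE_{(c+1)D,\one}$, for all these $D$, have models with a common denominator $\Delta$. By Lemma~\ref{lem:test}(i), both $g=\psi_\Delta+c\psi_D$ and $g+\psi_D$ are convex. By Lemma~\ref{lem:test}(iii), the function $g$ is linear on the cones of $\Sigma_D$, and hence so is $\psi_\Delta$.

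Let $\sigma$ be a maximal cone of $\Sigma$. By (a), $\psi_\Delta$ is linear on the cone over every linearly independent subset of $\sigma(1)$. Since $\sigma$ is pointed, a minimal relation among its rays equates positive combinations of two such subsets. The values $\psi_\Delta(\rho)$, $\rho\in\sigma(1)$, therefore satisfy all linear relations among the rays, so they are the values of a linear form. The cones over independent subsets cover $\sigma$, so $\psi_\Delta$ is linear on $\sigma$.

For a wall and its divisor $D$ from (b), convexity of $g$ gives $\partial\psi_\Delta\geq-c\,\partial\psi_D>0$. Thus $\psi_\Delta$ is strictly convex across every wall. So $\Sigma$ is the normal fan of $\Delta$, and $X$ is projective.\qed

\section{Arbitrary fans}\label{sec:fans}

\subsection{Proof of Theorem~\ref{thm:D}}
The polytope $t\Delta_\Sigma$ is basepoint free, since the support of $\hs$ misses $U_\sigma$. We claim that there is an integer $c\geq0$ such that the restriction
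\[
\Gamma(U_\tau,\cE(a))_m\to\Gamma(U_{\tau\cap\sigma},\cE(a))_m
\]
is bijective for all cones $\sigma,\tau$ and all $a\geq c\hs$.

For a toric sheaf, take any $c\geq0$ with
\begin{equation}\label{eq:c}
\cD(e)+\dv m\geq-c\one\quad\text{for all }e.
\end{equation}
The conditions in \eqref{eq:sec} at the rays outside $\sigma$ are then vacuous. If $\cE$ is not reflexive, present it on each $U_\tau$ as the cokernel of an equivariant map between finite sums of sheaves $\cO(\dv m_j)$. Tensoring with $\cO_X(a)$ and taking sections over affine open sets are right exact. So the claim follows from the case of these finitely many line bundles.

For $a\geq c\hs$, the \v Cech complex of $\cE(a)$ on $X$ thus agrees in degree $m$ with a \v Cech complex on the affine variety $U_\sigma$. Hence $\cE(a)$ is acyclic in degree $m$.

Let $s$ be the number of maximal cones. Every $x\in t\Delta_\Sigma$ satisfies $x\geq(t/s)\hs$ for some $\sigma$. If $t>sc$, this implies $a(x)\geq c\hs$, and Corollary~\ref{cor:ss} applies.\qed

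\subsection{All degrees at once}
The bound $t>sc$ depends on $m$. In the complete case a single space serves all degrees if we give up convexity. This is a polyhedral counterpart of the use of Frobenius powers of the irrelevant ideal in \cite{EMS}. For $c\in\N$ and $t=c+\frac12$, put
\[
\square_c:=\bigcup_{\sigma\in\Sigma}\{x\in[0,t]^R\mid x_\rho=t\text{ for all }\rho\notin\sigma(1)\}.
\]
For a complete simplicial fan, this cubical complex is a ball of dimension $\dim X$.

\begin{proposition}
Let $\cE$ be a toric sheaf on a complete toric variety. Then $\gH^\bullet(\square_c,\cF(\cE))\cong\gH^\bullet(X,\cE)$ as $M$-graded vector spaces for $c\gg0$.
\end{proposition}

\begin{proof}
For $z\in X$, the set $I=\{\rho\mid z\in D_\rho\}$ lies in a cone. Raising the coordinates outside $I$ to $t$ retracts $\square_c(z,b)$ onto a box. So $\square_c$ is admissible.

The resolution of Lemma~\ref{lem:res} is natural in $a$, and it is exact both as a complex of sheaves and on global sections. It therefore suffices to show that $\gamma$ is an isomorphism for each $\cO_X(C)$, $C\in L$. This sheaf has cohomology in finitely many degrees $m$. Take $c$ so large that $C+\dv m\geq-c\one$ for all of them.

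Every $x\in\square_c$ satisfies $c\hs\leq a(x)\leq c\one$ for some $\sigma$. If $C+\dv m\geq-c\one$, then \eqref{eq:c} holds, so $\gamma$ is an isomorphism in degree $m$ by the previous proof. Otherwise $C+a(x)+\dv m$ is never effective, and both sides vanish in degree $m$.
\end{proof}

\section{Final remarks}

Rank two is the smallest rank in which Theorem~\ref{thm:C} can detect nonprojectivity with a single sheaf, since all toric sheaves of rank one have models by Lemma~\ref{lem:rk1}. Its proof uses compatibility with dilation. We make no claim about formulas that hold for one sheaf but not for its dilates.

Two questions remain open. First, we do not know whether the condition of Proposition~\ref{prop:sing} is strictly weaker than Frobenius ampleness on nonsimplicial varieties. Second, on a complete variety Theorem~\ref{thm:D} provides one convex polytope for all degrees in which $\cE$ has cohomology. In the nonprojective case, we do not know whether a convex polytope can always be chosen to give the correct answer, namely zero, in all other degrees as well.

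\end{document}
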